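# Free Divisors and Imaginary Roots of Quivers

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $V$ be a complex vector space of dimension $n$, let $R=\mathbb C[V]$, and let $D\subset V$ be a hypersurface, possibly empty, with reduced equation $f$. The polynomial vector fields $\theta$ with $\theta(f)\in(f)$ form an $R$-module $\operatorname{Der}(-\log D)$. Following K. Saito [Sa], one calls $D$ a *free divisor* if this module is locally free, and a *linear* free divisor if it has a basis of linear vector fields. Freeness is usually established by the following test.

**Proposition 1.1** (Saito's criterion). *Vector fields $\theta_1,\dots,\theta_n\in\operatorname{Der}(-\log D)$ form a basis if and only if $\det[\theta_1,\dots,\theta_n]$ is a reduced equation of $D$.*

Buchweitz and Mond [BM] found a large supply of free divisors in the representation spaces $\operatorname{Rep}(Q,\mathbf d)$ of quivers. Let $G=\operatorname{Gl}(Q,\mathbf d)/\mathbb C^*$, and let $\xi_1,\dots,\xi_r$ be the linear vector fields given by a basis of its Lie algebra. If $\mathbf d$ is a *real* Schur root, the matrix $[\xi_1,\dots,\xi_r]$ is square. Their theorem says that its determinant defines a linear free divisor provided that it is reduced, and that it is always reduced for a Dynkin quiver.

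Granger, Mond and Schulze [GMS] showed that these divisors occur only for trees, studied them under reflection functors, and gave examples for tame quivers. Further examples appear in [NST]. In all of these the root is real, so there is an open orbit. Buchweitz and Pike [BP] treat certain actions without an open orbit. They need a smooth quotient, and a lifting hypothesis that is checked in each example.

Here we allow every quiver and every dimension vector. For any Schur root, real or imaginary, let $\Delta$ be the greatest common divisor of the $r\times r$ minors of $[\xi_1,\dots,\xi_r]$. We call its zero set $D_0$ the *discriminant*.

**Definition 1.2.** A $G$-invariant free divisor $D$ is *adapted* if $\operatorname{Der}(-\log D)$ has a basis containing $\xi_1,\dots,\xi_r$.

The $\xi_j$ are independent off an adapted free divisor, so such a divisor contains $D_0$.

**Theorem 1.3.** *Let $Q$ be a connected quiver with at least one arrow, loops and cycles allowed, and let $\mathbf d$ be a sincere dimension vector. The following are equivalent.*

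1. *$\mathbf d$ is a Schur root and $\Delta$ is squarefree.*
2. *$\operatorname{Rep}(Q,\mathbf d)$ contains an adapted free divisor.*
3. *Every proper closed invariant subset of $\operatorname{Rep}(Q,\mathbf d)$ lies in an invariant free divisor.*
4. *There is an invariant free divisor all of whose logarithmic vector fields vanish at the origin.*

*When they hold, the divisor in (3) can be chosen adapted.*

For a real root, the implication (1)$\Rightarrow$(2) is the theorem of [BM]. Thus the hypothesis that the root is real can be removed if one allows further invariant components, while the other two hypotheses are necessary.

In Section 5 we determine the multiplicities of all factors of $\Delta$. It follows that (1) holds for every Schur root in Kac's fundamental region, and so for infinitely many imaginary roots of every wild quiver.

In general the extra components involve choices. For the null root of a tame quiver we determine all adapted free divisors and obtain a canonical one.

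**Theorem 1.4.** *Let $Q$ be an extended Dynkin quiver without oriented cycles, with null root $\delta$.*

1. *An invariant hypersurface in $\operatorname{Rep}(Q,\delta)$ is an adapted free divisor if and only if it contains every decomposable representation.*
2. *If $Q$ is not the Kronecker quiver, the representations of dimension $\delta$ that are not simple regular form a free divisor.*

We deduce Theorem 1.3 from a criterion for arbitrary reductive groups, Theorem 4.2. Its hypothesis comes from Brion's characterisation of linear free divisors, recorded in [GMS]. The main step is to lift vector fields from a rational quotient, and the use of slices for this purpose goes back to Schwarz [Sw].

Obtaining freeness by adding components is an idea found in [DP], [MS] and [V], and obtaining it by pulling back is the subject of [BP]. Section 3 proves the auxiliary facts of this kind that we need. They involve no group and are not the point of this paper, but we include proofs to keep it self-contained.

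## 2. Representations of quivers

We recall some standard material from [CB] and [KR]. The Euler form of $Q$ is
$$\langle\mathbf e,\mathbf d\rangle=\sum_{x\in Q_0}e_xd_x-\sum_{\alpha\in Q_1}e_{t\alpha}d_{h\alpha}.$$
It equals $\dim\operatorname{Hom}(A,M)-\dim\operatorname{Ext}^1(A,M)$ whenever $A$ and $M$ have dimension vectors $\mathbf e$ and $\mathbf d$. Put $q(\mathbf d)=\langle\mathbf d,\mathbf d\rangle$ and $(\mathbf e,\mathbf d)=\langle\mathbf e,\mathbf d\rangle+\langle\mathbf d,\mathbf e\rangle$.

A representation $M$ is a *brick* if $\operatorname{End}M=\mathbb C$, and is *rigid* if $\operatorname{Ext}^1(M,M)=0$. The vector $\mathbf d$ is a *Schur root* if the general representation of that dimension is a brick. It is then *real* if $q(\mathbf d)=1$ and *imaginary* if $q(\mathbf d)\le0$. We write $K_m$ for the quiver with two nodes and $m$ parallel arrows.

Under the hypotheses of Theorem 1.3, $G$ acts faithfully. The isotropy group of $M$ is the connected group $\operatorname{Aut}(M)/\mathbb C^*$, and the normal space to its orbit is $\operatorname{Ext}^1(M,M)$. In particular, the general isotropy group is finite exactly when $\mathbf d$ is a Schur root.

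The isotropy group $L$ of $M$ is reductive exactly when $\operatorname{End}M$ is semisimple. This means that $M=\bigoplus_{i=1}^sA_i^{a_i}$ for bricks $A_i$ with $\operatorname{Hom}(A_i,A_j)=0$ for $i\neq j$. Then $L=\bigl(\prod\operatorname{Gl}_{a_i}\bigr)/\mathbb C^*$, and the tangent space to the orbit has an $L$-stable complement
$$N\cong\bigoplus_{i,j}\operatorname{Hom}(\mathbb C^{a_i},\mathbb C^{a_j})\otimes\operatorname{Ext}^1(A_i,A_j).\tag{2.1}$$
This is the representation space of a local quiver, as in [LP].

The equivariant map $G\times_LN\to\operatorname{Rep}(Q,\mathbf d)$, $[g,v]\mapsto g(M+v)$, is a local analytic isomorphism at $[1,0]$. Up to a smooth factor, it therefore identifies the ideal of maximal minors of $[\xi_1,\dots,\xi_r]$ at $M$ with the corresponding ideal for the action of $L$ on $N$ at $0$.

## 3. An interlude on lifting vector fields

A vector field is tangent to a hypersurface if and only if it is tangent to each component. It is tangent to $\{g=0\}$ if and only if it maps $g$ into $(g)$, whether or not $g$ is reduced. We use both facts without comment.

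Let $p\ge1$, let $S=\mathbb C[y_0,\dots,y_p]$, and let $\varepsilon$ be the Euler field. The letter $E$ always denotes a *homogeneous* hypersurface in $\mathbb C^{p+1}$.

**Lemma 3.1.** *Given $E$ and a proper homogeneous ideal $\mathfrak q\subset S$ of height at least $2$, there is $E'\supset E$ such that*
$$\operatorname{Der}(-\log E')\subset S\varepsilon+\mathfrak q\operatorname{Der}(-\log E).$$

**Proof.** By prime avoidance, $\mathfrak q$ contains coprime forms $a,b$. After taking powers they have the same degree. Choose coordinates so that no $y_i$ divides $ab$, and put
$$(a_0,b_0)=(a,b),\qquad(a_i,b_i)=(ay_i,by_0)\quad(1\le i\le p).$$
Each pair is coprime. Define $\omega:\operatorname{Der}(-\log E)\to S^{p+1}$ by $\omega_i(\eta)=b_i\eta(a_i)-a_i\eta(b_i)$. A field in the kernel kills every $a_i/b_i$, hence every $y_i/y_0$. So $\ker\omega=S\varepsilon$.

By the Artin–Rees lemma there is $k\geq1$ with $\mathfrak q^kS^{p+1}\cap\operatorname{im}\omega\subset\mathfrak q\operatorname{im}\omega$. Let $E'$ be the union of $E$ and the hypersurfaces $a_i^k=b_i^k$. If $\eta$ is tangent to $E'$ and $\zeta^k=1$, then
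$$\omega_i(\eta)=b_i\,\eta(a_i-\zeta b_i)-(a_i-\zeta b_i)\,\eta(b_i)$$
is divisible by $a_i-\zeta b_i$. These $k$ forms are pairwise coprime, so $\omega_i(\eta)\in(a_i^k-b_i^k)\subset\mathfrak q^k$. Hence $\omega(\eta)\in\omega(\mathfrak q\operatorname{Der}(-\log E))$. $\square$

Now let $\varphi:V\to\mathbb C^{p+1}$ be a polynomial map and $H\subset V$ a hypersurface. Put
$$C=R^{p+1}\big/\bigl(R\varphi+d\varphi(\operatorname{Der}(-\log H))\bigr).$$
Let $C_E\subset C$ be the submodule generated by the classes of $\eta\circ\varphi$ for $\eta\in\operatorname{Der}(-\log E)$. It is the obstruction to lifting these fields, modulo the Euler field, to fields tangent to $H$.

The module $C_E$ shrinks as $E$ grows. Choose $E_0$ so that the closed set $B=\operatorname{supp}C_{E_0}$ is minimal. Then $\operatorname{supp}C_E=B$ for all $E\supset E_0$. We call $B$ the *obstruction locus* of $(\varphi,H)$.

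**Lemma 3.2.** *For every irreducible component $Z$ of $B$, the cone $\overline{\mathbb C\cdot\varphi(Z)}$ has codimension at most $1$.*

**Proof.** Let $\mathfrak p$ be the ideal of $Z$ and $\mathfrak q$ that of the cone, so that $\varphi^*\mathfrak q\subset\mathfrak p$. Some power $\mathfrak p^k$ kills $(C_{E_0})_{\mathfrak p}$. If $\mathfrak q$ had height at least $2$, Lemma 3.1 applied to $\mathfrak q^k$ would give $E\supset E_0$ with $C_E\subset\mathfrak p^kC_{E_0}$. Then $Z\not\subset\operatorname{supp}C_E=B$, a contradiction. $\square$

**Lemma 3.3.** *Every homogeneous hypersurface in $\mathbb C^n$ lies in a homogeneous free divisor.*

**Proof.** We use induction on $n$. Hyperplanes are free, and so are all hypersurfaces when $n\le2$. So let $n\ge3$, and let the reduced equation $f$ have degree $e\ge2$. The set $\Sigma=\{df=0\}$ lies in $\{f=0\}$ and has codimension at least $2$. Let $U$ be its complement, and let $\Lambda$ be the span of the forms $x_i\,\partial f/\partial x_j$.

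At each $x\in U$ the differentials of the elements of $\Lambda$ span $T_x^*U$. Indeed, take a partial derivative $g$ of $f$ with $g(x)\ne0$. If $\ell$ is a linear form with $d(\ell g)_x=0$, Euler's identity gives $\ell(x)=0$, and then $g(x)\ell=0$. So $\ell\mapsto d(\ell g)_x$ is injective.

Consequently the evaluation map
$$U\times\Lambda^{n-2}\longrightarrow\bigl(T^*U/\langle df\rangle\bigr)^{\oplus(n-2)}$$
is smooth. The linearly dependent tuples form a generic determinantal subscheme of the target, which is reduced of codimension $2$. The same is true of its preimage, and of the general fibre of that preimage over $\Lambda^{n-2}$ if this is nonempty. So for general $g_i\in\Lambda$, the maximal minors of the Jacobian matrix of
$$\varphi=(f,g_1,\dots,g_{n-2}):\mathbb C^n\to\mathbb C^{n-1}$$
define a reduced subscheme of $U$ that is empty or of codimension $2$. Note also that $\varphi(\Sigma)=0$.

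Take $H=\emptyset$. By Euler's identity $C=\operatorname{coker}d\varphi$, which is supported in codimension at least $2$. Suppose that $Z$ is a component of $B$. It is a cone, since the $C_E$ are graded, so Lemma 3.2 gives $\dim\varphi(Z)\ge n-2\geq1$. Hence $Z$ has codimension $2$, it is not contained in $\Sigma$, and $\overline{\varphi(Z)}$ is a hypersurface. The maximal minors annihilate $C$, so the ideal $\mathfrak p$ of $Z$ annihilates $C_{\mathfrak p}$.

Take $E\supset E_0\cup\overline{\varphi(Z)}$. For $\eta$ tangent to $E$ and general $z\in Z$, generic smoothness gives $\eta(\varphi(z))\in d\varphi(T_zZ)$. Thus $(C_E)_{\mathfrak p}=0$, a contradiction. So $B=\emptyset$.

By induction, choose a free $E\supset E_0\cup\{y_0=0\}$, with reduced equation $h$ and basis $\eta_1,\dots,\eta_{n-1}$. There are fields $\theta_i$ with $d\varphi(\theta_i)=\eta_i\circ\varphi$. Let $\theta_0\in\ker d\varphi$ be the vector of signed maximal minors of $d\varphi$. All these fields are tangent to $\varphi^{-1}(E)$. By the Cauchy–Binet formula their determinant is a nonzero constant times $h\circ\varphi$. This is reduced because $\varphi$ is smooth off a set of codimension at least $2$. So $\varphi^{-1}(E)$ is free, and it contains $\{f=0\}$. $\square$

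## 4. A criterion for the existence of invariant free divisors

In this section $V\ne0$, and $G\subset\operatorname{Gl}(V)$ is any connected reductive group, of dimension $r$. We define the $\xi_j$ and adapted free divisors as in the introduction. When the general isotropy group is finite, we also define $\Delta$ and $D_0$ as there. Consider the following condition.

> **(M)** The general isotropy group is finite, and at a general point $x$ of each component of $D_0$ the identity component $G_x^\circ$ is isomorphic to $\mathbb C^*$.

Write $T_x(-\log D)$ for the fibre of $\operatorname{Der}(-\log D)$ at $x$.

**Lemma 4.1.** *Suppose that the general isotropy group is finite, and let $x$ be a general point of a component $P$ of $D_0$. Then $G_x^\circ\cong\mathbb C^*$ if and only if the $\xi_j$ are linearly independent in $T_x(-\log P)$. In that case $P$ has multiplicity one in $\Delta$.*

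**Proof.** Take local coordinates with $P=\{t=0\}$. The kernel of $T_x(-\log P)\to V$ is spanned by $t\,\partial/\partial t$. An element of $\mathfrak g_x$ maps to this vector multiplied by its eigenvalue on the line $V/T_xP$. So independence means that $\mathfrak g_x$ is one-dimensional and acts nontrivially on that line. This forces $G_x^\circ\cong\mathbb C^*$.

Conversely, as $\lambda$ runs through the one-dimensional subtori of $G$, the fixed spaces $V^\lambda$ fall into finitely many conjugacy classes. So there are only finitely many sets $\overline{G\cdot V^\lambda}$, and each is irreducible and proper. A general $x\in P$ lies in none that differs from $P$. If $\lambda=G_x^\circ\cong\mathbb C^*$, it follows that $V^\lambda\subset P$. Hence $V^\lambda\subset T_xP$, and $\lambda$ acts nontrivially on $V/T_xP$.

Finally, independent $\xi_j$ extend to a local basis of $\operatorname{Der}(-\log P)$. Its determinant is a unit times $t$ and is divisible by $\Delta$. $\square$

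**Theorem 4.2.** *Condition (M) is equivalent to each of the statements (2), (3), (4) of Theorem 1.3 for the action of $G$ on $V$. When it holds, the divisor in (3) can be chosen adapted.*

**Proof.** Assume (M), and let $\Gamma\subsetneq V$ be closed and invariant. In Steps 1–3 we construct an adapted free divisor containing $\Gamma$, which proves (2) and (3).

By Rosenlicht's theorem, $K=\mathbb C(V)^G$ has transcendence degree $p=n-r$. If $p=0$, Lemma 4.1 and Saito's criterion show that $D_0$ is an adapted free divisor. Its complement is the open orbit, so it contains $\Gamma$. Assume from now on that $p\ge1$.

*Step 1. There is a dominant invariant rational map $\pi:V\dashrightarrow\mathbb P^p$ under which every irreducible hypersurface has an image of dimension at least $p-1$.*

Let $P$ be an irreducible hypersurface, and let $K_P\subset\mathbb C(P)$ be the residue field of the restriction of $\operatorname{ord}_P$ to $K$. Functions whose residues are algebraically independent over $K_P$ are algebraically independent over $K$. So $\mathbb C(P)$ has transcendence degree at most $r$ over $K_P$. Since $\dim P=r+p-1$, there are $p-1$ elements of $K$ with algebraically independent restrictions to $P$.

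A transcendence basis of $K$ defines a submersion on a dense open set, so it contains $p-1$ such elements for all but finitely many $P$. Adjoin $p-1$ such elements for each exception. These finitely many invariants define a rational map to a product of projective lines. The closure of its image has dimension $p$, and composing with a finite map from that closure onto $\mathbb P^p$ gives $\pi$.

Write $\pi=(F_0:\dots:F_p)$ with polynomials $F_i$ having no common factor, and put $\varphi=(F_0,\dots,F_p)$. This tuple is unique up to a scalar, so $G$ multiplies it by a character.

*Step 2. The obstruction locus $B$ of $(\varphi,D_0)$ is empty.*

The group preserves $D_0$, and it rescales $\varphi$ and each $\eta\circ\varphi$ with $\eta$ homogeneous. So $B$ and its components are invariant. Suppose that $Z$ is a component. By Lemma 3.2 we may assume that $Z$ meets the invariant affine open set $X=\{F_0\ne0\}$, and that $W=\overline{\pi(Z\cap X)}\subset\mathbb C^p$ has codimension at most $1$. Choose $E\supset E_0$, containing the cone over $W$ if $W$ is a hypersurface.

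On $X$, the Euler sequence identifies $C$ with $\pi^*T\mathbb C^p/d\pi(\operatorname{Der}(-\log D_0))$. We shall find $x\in Z\cap X$ such that every vector field on $\mathbb C^p$ tangent to $W$ lifts to an analytic germ at $x$ tangent to $D_0$. By faithful flatness this gives $(C_E)_x=0$, contradicting $x\in B$.

Factor $\pi$ as
$$X\xrightarrow{\ \kappa\ }Y=X/\!/G\xrightarrow{\ \rho\ }\mathbb C^p.$$
The variety $Y$ is normal. It has dimension $p$, since $\mathbb C[Y]\subset K$ and $\rho$ is dominant. The set $Z'=\kappa(Z\cap X)$ is closed and dominates $W$. So either $Z'=Y$ and $W=\mathbb C^p$, or both $Z'$ and $W$ are hypersurfaces.

Let $y$ be a general point of $Z'$. In the first case $\rho$ is a local isomorphism at $y$. In the second, $Y$ is smooth at $y$, and in suitable coordinates $\rho(s,t)=(s,t^k)$ with $Z'=\{t=0\}$. In both cases every field tangent to $W$ lifts to a germ at $y$ tangent to $Z'$. It remains to lift such germs through $\kappa$.

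Take $x$ in the closed orbit over $y$. It lies in $Z$, because $Z\cap X$ is closed and invariant and meets the fibre. Let $L=G_x$, and let $N=N^L\oplus N_1$ be the slice representation, with $N_1$ stable under $L$. Luna's slice theorem [L] identifies the germ of $\kappa$ at $x$, compatibly with the $\xi_j$, with the germ at $[1,0]$ of
$$G\times_LN\longrightarrow N/\!/L=N^L\times(N_1/\!/L).$$

The variety $Y$ has a finite stratification by the isotropy type of the closed orbit [L]. In this local model the stratum of $y$ is $N^L\times\{0\}$. As $y$ is general in $Z'$, this stratum contains the germ of $Z'$. Hence $\dim N_1/\!/L\le1$, and there are two cases.

- If $N_1/\!/L$ is a point, the constant fields on $N^L$ generate all vector fields at $y$.
- If it is a curve, then $\mathbb C[N_1]^L$ is a normal graded domain of dimension one. It therefore equals $\mathbb C[u]$ with $u$ homogeneous, and $Z'=\{u=0\}$ near $y$. The fields tangent to $Z'$ are generated by the constant fields on $N^L$ and by $u\,\partial/\partial u$. The latter lifts to a multiple of the Euler field of $N_1$.

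In both cases the generators lift to $L$-invariant fields on $N$, and hence to $G$-invariant fields on $G\times_LN$. These commute with the $\xi_j$. Their flows therefore preserve the locus where the $\xi_j$ are dependent, and so preserve its divisorial part $D_0$. This completes Step 2.

*Step 3. Construction of the divisor.*

By Lemma 3.3, choose a nonempty free $E\supset E_0$ that contains $\varphi(Z)$ for every component $Z$ of $\Gamma$ for which $\mathbb C\cdot\varphi(Z)$ is not dense. Let $h$ be its reduced equation. Since
$$\operatorname{Der}(-\log E)=S\varepsilon\oplus\{\eta:\eta(h)=0\},$$
there is a homogeneous basis $\varepsilon,\eta_1,\dots,\eta_p$. On each affine chart of $\mathbb P^p$, the $\eta_i$ induce a basis of the fields tangent to the projective hypersurface $\mathbb PE$.

By Step 2 there are $\theta_i\in\operatorname{Der}(-\log D_0)$ with
$$d\varphi(\theta_i)\equiv\eta_i\circ\varphi\pmod{R\varphi}.$$
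Then $\theta_i(h\circ\varphi)\in(h\circ\varphi)$. So the $\theta_i$, like the $\xi_j$, are tangent to the invariant hypersurface
$$D=D_0\cup\varphi^{-1}(E).$$

Let $x$ be a general point of any irreducible hypersurface $P\subset V$. By Step 1, $\pi(x)$ is not a singular point of $\mathbb PE$. If $t$ is a local equation of $\mathbb PE$, then $\theta(t\circ\pi)/(t\circ\pi)$ is regular at $x$ for every $\theta$ tangent to $D$. So $d\pi$ induces a linear map
$$T_x(-\log D)\longrightarrow T_{\pi(x)}(-\log\mathbb PE).$$
It kills the $\xi_j$ and takes the $\theta_i$ to a basis. The $\xi_j$ are independent in $T_x(-\log D)$: this is clear if $P\not\subset D_0$, and otherwise it is Lemma 4.1.

Hence $\xi_1,\dots,\xi_r,\theta_1,\dots,\theta_p$ form a basis of $T_x(-\log D)$. As $P$ was arbitrary, their determinant is a reduced equation of $D$. By Saito's criterion, $D$ is an adapted free divisor.

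Let $Z$ be a component of $\Gamma$. If $\mathbb C\cdot\varphi(Z)$ is not dense, then $Z\subset\varphi^{-1}(E)$. Otherwise $\pi|_Z$ is dominant, and its general fibres have dimension less than $r$. The $\xi_j$ are then dependent along $Z$, so again $Z\subset D$.

*Step 4. (3) implies (4).*

Decompose $V=\bigoplus V_i$ into irreducible modules, and put $W_i=\bigoplus_{j\ne i}V_j$. Let $D=\{f=0\}$ be an invariant free divisor containing every $W_i$. The values at $0$ of its logarithmic fields form a submodule of $V$. Suppose that this submodule is nonzero. It then maps onto some $V/W_i$.

Let $z_1,\dots,z_k$ be linear coordinates cutting out $W_i$, and let $I$ be the ideal they generate in the local ring at $0$. There are logarithmic germs $\theta_a$ with $\theta_a(z_b)=\delta_{ab}$. Let $f\in I^\ell\setminus I^{\ell+1}$, so that $\ell\ge1$. The field $\theta_a-\partial/\partial z_a$ preserves $I^\ell$, and $\theta_a(f)\in(f)\subset I^\ell$. So $\partial f/\partial z_a\in I^\ell$ for all $a$. This forces $f\in I^{\ell+1}$, a contradiction.

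*Step 5. Each of (2) and (4) implies (M).*

Let $\mathfrak m$ be the ideal of the origin. Under (4), the elements of $\mathfrak m\operatorname{Der}(-\log D)$ vanish to second order, so the linear fields $\xi_j$ are independent in $T_0(-\log D)$. Under either hypothesis, then, the $\xi_j$ are part of a basis of $\operatorname{Der}(-\log D)$ on a Zariski neighbourhood of $0$.

It follows that the general isotropy group is finite. Each component of $D_0$ is a cone, so it meets this neighbourhood, and it is therefore a component of $D$. Lemma 4.1 now gives (M). $\square$

For a general group, (M) is stronger than the condition that $\Delta$ is squarefree. For $\operatorname{Sl}_2$ acting on $2\times2$ matrices by left multiplication, $\Delta=\det$, but a matrix of rank one has unipotent isotropy group. We show next that this cannot happen for quivers.

## 5. The components of the discriminant

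We return to the setting of Theorem 1.3, and let $\mathbf d$ be a Schur root.

**Definition 5.1.** A *Kronecker point of width $m$* in $\operatorname{Rep}(Q,\mathbf d)$ is a representation $A_1^{a_1}\oplus A_2^{a_2}$, with $a_1,a_2\ge1$, such that:

- $A_1$ and $A_2$ are bricks, and $A_i$ is rigid if $a_i>1$;
- $\operatorname{Hom}(A_1,A_2)=\operatorname{Hom}(A_2,A_1)=\operatorname{Ext}^1(A_2,A_1)=0$;
- $\dim\operatorname{Ext}^1(A_1,A_2)=m$ and $a_1^2+a_2^2-ma_1a_2=1$.

**Proposition 5.2.** *Every component of $D_0$ contains a Kronecker point. A Kronecker point of width $m$ lies on exactly one component, and that component has multiplicity $m$ in $\Delta$. If $m=1$, the general isotropy group on the component is $\mathbb C^*$.*

**Proof.** Let $P$ be a component. Among its points with reductive isotropy group, which include $0$, choose one, $M=\bigoplus_{i=1}^sA_i^{a_i}$, whose isotropy group $L$ has least dimension. Write the slice (2.1) as $N^L\oplus N_1$. By Section 2, $L$ acts on $N_1$ with finite general isotropy group. Moreover a branch of $P$ at $M$ corresponds to $N^L\times P_1$, for a component $P_1=\{f_1=0\}$ of the discriminant of $N_1$.

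No nonzero $v\in P_1$ has reductive isotropy group in $L$. Otherwise we could rescale $v$ to be small, and $M+v\in P$ would have an isotropy group with identity component $L_v^\circ$. This is reductive, and it has smaller dimension than $L$ because $L$ is connected and $N_1^L=0$.

It follows that every homogeneous semi-invariant $g$ of positive degree on $N_1$ vanishes on $P_1$. If not, the affine variety $P_1\cap\{g\neq0\}$ would contain a closed orbit, whose isotropy group is reductive by Matsushima's theorem. By induction on the degree,
$$\mathbb C[N_1]^{[L,L]}=\mathbb C[f_1].$$
As $[L,L]$ has no nontrivial characters, its field of rational invariants is the fraction field of this ring. Therefore
$$1=\dim N_1-\dim[L,L]=(\dim N_1-\dim L)+(s-1),$$
and both terms on the right are non-negative.

If $s=1$, then $N_1$ is a sum of $k$ copies of $\mathfrak{sl}_{a_1}$ and $(k-1)(a_1^2-1)=1$, which is impossible. So $s=2$ and $\dim N_1=\dim L$. Thus $L$ has an open orbit in $N_1$, and there are no non-constant invariants. The invariants $\operatorname{tr}(X^2)$ and $\operatorname{tr}(XX')$ now exclude self-extensions of $A_i$ when $a_i>1$, and extensions in both directions between $A_1$ and $A_2$. After renumbering, $N_1=\operatorname{Rep}(K_m,(a_1,a_2))$. The equality of dimensions is the quadratic equation of Definition 5.1, so $M$ is a Kronecker point.

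Now take any Kronecker point of width $m$. Its slice is $N^L\oplus\operatorname{Rep}(K_m,(a_1,a_2))$. The general isotropy group on the slice is finite, so $(a_1,a_2)$ is a real Schur root of $K_m$.

We use a theorem of Schofield ([Sc]; see also [BM, §§6, 8]). For a sincere real Schur root of a quiver with $k$ nodes and no oriented cycles, there are $k-1$ irreducible semi-invariants up to scalars. Each has weight $\pm\langle\mathbf e,-\rangle$ for some real Schur root $\mathbf e$. Such a weight is indivisible, as it takes the value $\pm1$ on $\mathbf e$.

Here $k=2$, so the determinant of the infinitesimal action is a power of a single irreducible homogeneous polynomial. The weight of this determinant is that of the top exterior power of $\operatorname{Rep}(K_m,(a_1,a_2))$, namely $\pm m(-a_2,a_1)$. Since $a_1$ and $a_2$ are coprime, the exponent is $m$. This proves the second assertion.

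If $m=1$, then $a_1=a_2=1$ and $L=\mathbb C^*$. The discriminant in the slice is then $N^L$, which $L$ fixes pointwise. This proves the last assertion. $\square$

**Proof of Theorem 1.3.** Condition (M) implies (1) by Lemma 4.1, and (1) implies (M) by Proposition 5.2. Now apply Theorem 4.2. $\square$

## 6. Examples

Recall that $\mathbf d$ lies in the *fundamental region* if its support is connected and $(\mathbf e,\mathbf d)\le0$ for every dimension vector $\mathbf e$.

**Corollary 6.1.** *Let $\mathbf d$ be a Schur root. If $\Delta$ is not squarefree, there is a real Schur root $\mathbf e$ with $2\mathbf e\le\mathbf d$ and $(\mathbf e,\mathbf d)\ge2$. The conditions of Theorem 1.3 hold for:*

1. *roots of Dynkin quivers;*
2. *Schur roots in the fundamental region of any quiver;*
3. *imaginary Schur roots of the quivers $K_m$.*

**Proof.** Take a Kronecker point of width $w\ge2$, and let $\mathbf e_i$ be the dimension vector of $A_i$. The quadratic equation excludes $a_1=a_2$, so let $a_i>a_j$. Then $A_i$ is a rigid brick, $2\mathbf e_i\le\mathbf d$, and
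$$a_i\,(\mathbf e_i,\mathbf d)=a_i(2a_i-wa_j)=a_i^2-a_j^2+1\ge2a_i.$$
This proves the first assertion, and with it case (2). In case (1) it would give $q(\mathbf d-\mathbf e_i)\le0$, although $q$ is positive definite.

In case (3) we would have $q(\mathbf e_j)\le0$, since otherwise $q(\mathbf d)=1$. So $\mathbf e_1,\mathbf e_2$ would be linearly independent, with Gram determinant $q(\mathbf e_1)q(\mathbf e_2)\le0$ for the Euler form. But the Euler form of $K_m$ has determinant $1$. $\square$

Case (1) recovers the Dynkin theorem of [BM].

**Example 6.2.** By a theorem of Kac ([K], [KR]), every vector in the fundamental region with $q(\mathbf d)<0$ is a Schur root. A connected wild quiver has infinitely many sincere vectors of this kind, and Theorem 1.3 applies to all of them. For instance, let $k\geq2$ and consider $k$-tuples of square matrices of any fixed size. Every proper closed subset stable under simultaneous conjugation lies in a free divisor stable under simultaneous conjugation.

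**Example 6.3.** An imaginary Schur root can fail the criterion. Attach to $K_3$ a new node with one arrow into the source, and take $\mathbf d=(2,2,2)$. The new arrow is generically invertible, so $\mathbf d$ is a Schur root, and $q(\mathbf d)=-4$. Let $A_1$ be the simple representation at the new node, and let $A_2$ be a brick of dimension $(0,2,2)$. Then $A_1^2\oplus A_2$ is a Kronecker point of width $2$. So no choice of additional invariant components yields an adapted free divisor.

**Example 6.4.** Suppose that $q(\mathbf d)=0$ and that $D$ is an adapted free divisor. Then *every* invariant hypersurface $D'\supset D$ is free. Indeed, the projection of $\operatorname{Der}(-\log D)$ onto $\bigoplus R\xi_j$ restricts to a projection of $\operatorname{Der}(-\log D')$ onto the same module. Its kernel is reflexive of rank one, hence free.

The proof of Theorem 1.3 gives no bound on the degree of the divisor. Nor is there a canonical choice in general. For $K_m$ with $m\geq2$ and $\mathbf d=(1,1)$, linear changes of the arrows act on $\operatorname{Rep}(K_m,\mathbf d)=\mathbb C^m$ through $\operatorname{Gl}_m$, and they preserve no nonempty hypersurface.

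## 7. The case of the null root

Let $Q$ be an extended Dynkin quiver without oriented cycles. The form $q$ is positive semidefinite with radical $\mathbb Z\delta$, so $\dim\operatorname{Rep}(Q,\delta)=r+1$. We use the following facts from [CB].

- Every indecomposable representation of dimension at most $\delta$ is a brick. Those of dimension less than $\delta$ are rigid, and there are finitely many of them.
- An indecomposable $A$ is regular if and only if $\langle\delta,\underline{\dim}A\rangle=0$. The regular representations form an abelian category, which has simple objects of dimension $\delta$.
- Unless $Q=K_2$, the vector $\delta$ is a sum of dimension vectors of simple regular representations of dimension less than $\delta$.

**Proof of Theorem 1.4.** (1) Let $I$ be the ideal of maximal minors of the $(r+1)\times r$ matrix $[\xi_1,\dots,\xi_r]$. Its zero set consists of the representations that are not bricks, which here are exactly the decomposable ones. An adapted free divisor contains this set.

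For the converse we first show that $I$ is radical. Its zero set is a finite union of orbits. Since $q(\delta)=0$, the orbit of a decomposable $M$ has codimension
$$\dim\operatorname{Ext}^1(M,M)=\dim\operatorname{End}M\ge2.$$
By the Hilbert–Burch theorem, $R/I$ is therefore Cohen–Macaulay of pure codimension $2$.

A general point $M$ of a component thus has $\dim\operatorname{End}M=2$. So $M=A_1\oplus A_2$, for rigid bricks with no nonzero maps between them. Its isotropy group $\mathbb C^*$ acts on the two-dimensional slice
$$\operatorname{Ext}^1(A_1,A_2)\oplus\operatorname{Ext}^1(A_2,A_1)$$
with weights $\pm1$. By Section 2, $I$ is generated near $M$ by the coefficients of the field $\pm u\,\partial/\partial u\pm v\,\partial/\partial v$, where $u,v$ are coordinates on the slice. So $R/I$ is generically reduced. Being Cohen–Macaulay, it is reduced.

Now let $D$ be an invariant hypersurface containing the decomposable representations, with reduced equation $f$. Then $f\in I$, which means that
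$$f=\det[\xi_1,\dots,\xi_r,\theta]$$
for some polynomial vector field $\theta$. At a general point $x$ of any component of $D$, the $\xi_j(x)$ are independent and so span $T_xD$. As $f(x)=0$, we get $\theta(x)\in T_xD$. Hence $\theta$ is logarithmic, and Saito's criterion shows that $D$ is an adapted free divisor.

(2) Let $A$ run through the simple regular representations of dimension less than $\delta$. Since $\langle\underline{\dim}A,\delta\rangle=0$, the condition $\operatorname{Hom}(A,M)\ne0$ on $M\in\operatorname{Rep}(Q,\delta)$ is the vanishing of a determinant, Schofield's semi-invariant $c^A$ [Sc]. Let $D$ be the zero set of $\prod_Ac^A$.

If $M$ is simple regular, no $A$ maps nontrivially to it, so $M\notin D$. In particular $D$ is a hypersurface. If $M$ is regular but not simple regular, it contains some $A$. If $M$ is not regular, then $\langle\delta,\delta\rangle=0$ shows that it has a summand $M'$ with $\langle\delta,\underline{\dim}M'\rangle>0$. In that case $\langle\underline{\dim}A,\underline{\dim}M'\rangle>0$ for some $A$, and so $\operatorname{Hom}(A,M)\neq0$.

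Thus $D$ consists exactly of the representations that are not simple regular. It contains the decomposable ones, so it is free by (1). $\square$

**Example 7.1.** For $\widetilde D_4$ with the centre as only sink, a representation of dimension $\delta$ is a quadruple $v_1,\dots,v_4\in\mathbb C^2$. The divisor in Theorem 1.4(2) is defined by the product of the six minors $[ij]=\det(v_i,v_j)$. It has degree $12$ in $8$ variables, so it is not linear. A basis of its logarithmic fields consists of the seven $\xi_j$ and the field $[12][13]\;v_4\cdot\partial/\partial v_1$, whose coefficients have degree $5$.

## References

[BM] R.-O. Buchweitz and D. Mond, Linear free divisors and quiver representations, in *Singularities and computer algebra*, London Math. Soc. Lecture Note Ser. 324 (2006), 41–77; arXiv:math/0509221.

[BP] R.-O. Buchweitz and B. Pike, Lifting free divisors, arXiv:1310.7873.

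[CB] W. Crawley-Boevey, *Lectures on representations of quivers*, Oxford, 1992.

[DP] J. Damon and B. Pike, Solvable groups, free divisors and nonisolated matrix singularities I: Towers of free divisors, Ann. Inst. Fourier 65 (2015).

[GMS] M. Granger, D. Mond and M. Schulze, Free divisors in prehomogeneous vector spaces, Proc. London Math. Soc. 102 (2011), 923–950; arXiv:0912.0626.

[K] V. Kac, Infinite root systems, representations of graphs and invariant theory, Invent. Math. 56 (1980), 57–92.

[KR] H. Kraft and Ch. Riedtmann, Geometry of representations of quivers, London Math. Soc. Lecture Note Ser. 116 (1986), 109–145.

[L] D. Luna, Slices étales, Bull. Soc. Math. France, Mémoire 33 (1973), 81–105.

[LP] L. Le Bruyn and C. Procesi, Semisimple representations of quivers, Trans. Amer. Math. Soc. 317 (1990), 585–598.

[MS] D. Mond and M. Schulze, Adjoint divisors and free divisors, arXiv:1001.1095.

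[NST] K. Nakamoto, A. Sharland and M. Tosun, Triple root systems, quasi-determinantal quivers and linear free divisors, arXiv:1412.0122.

[Sa] K. Saito, Theory of logarithmic differential forms and logarithmic vector fields, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980), 265–291.

[Sc] A. Schofield, Semi-invariants of quivers, J. London Math. Soc. 43 (1991), 385–395.

[Sw] G. W. Schwarz, Lifting smooth homotopies of orbit spaces, Publ. Math. IHÉS 51 (1980), 37–135.

[V] J. Vallès, Free divisors in a pencil of curves, arXiv:1502.02416.
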